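\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathsf{Ball}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\etal}{\emph{et al.}}
\title{Trading Outliers for Distortion in Embeddings into the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph admits a $(k,c)$-embedding into the line if, once $k$ outlier vertices are discarded, its shortest-path metric embeds into $\R$ with distortion at most $c$. For such a graph, the algorithm of Chubarian and Sidiropoulos finds an $(O(c^6k\log^{5/2}n),O(c^{13}))$-embedding.

We compute an $(O(ck),O(c\log^6c))$-embedding in expected polynomial time. We also show that the number of outliers can be lowered to $(1+\varepsilon)k$, for any fixed $\varepsilon>0$, at distortion $c^2\log^{O(1)}(ck)$. Finally, we prove that finding a $(c^xk,c^{1+y})$-embedding is NP-hard whenever $x+3y<1$. Thus the two criteria cannot both be nearly optimal, and at distortion $c^{1+o(1)}$ our bound on the number of outliers is optimal up to a factor of $c^{o(1)}$.
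\end{abstract}

\section{Introduction}

A low-distortion embedding into the line shows that a data set is essentially one-dimensional. Distortion is a worst-case measure, however, and a few corrupted points can make it arbitrarily large. An \emph{outlier embedding} is allowed to ignore such points. An algorithm for this problem is judged by how many points it ignores and by how much it distorts the others. We study how well these two quantities can be approximated simultaneously.

\subsection{Our contribution}

Throughout, $G=(V,E)$ is a connected unweighted graph with $n$ vertices and shortest-path metric $d$. A \emph{$(k,c)$-embedding} of $G$ into the line consists of a set $K\subseteq V$ with $|K|\le k$ and a map $f:V\setminus K\to\R$ that, after scaling, satisfies
\[
d(u,v)\le |f(u)-f(v)|\le c\cdot d(u,v)\qquad\text{for all }u,v\in V\setminus K.
\]
This is the definition of Chubarian and Sidiropoulos \cite{CS}.\footnote{Distances between the remaining vertices are those of $G$. Parts of the analysis in \cite{CS} use the distances of the subgraph $G\setminus K$ instead. That is a different problem, and we do not consider it.} They gave an algorithm that either rules out a $(k,c)$-embedding or finds an $(O(c^6k\log^{5/2}n),O(c^{13}))$-embedding. Our main result improves both bounds and removes the dependence on $n$. We take $c\geq 2$ to be an integer, which affects only constants.

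\begin{theorem}\label{thm:main}
There is a randomized algorithm that, on input $G$, $k\ge0$ and $c$, runs in expected polynomial time and does one of the following:
\begin{description}
\item{(1)} Reports, correctly, that $G$ has no $(k,c)$-embedding into the line.
\item{(2)} Returns an $(O(ck),O(c\log^6c))$-embedding of $G$ into the line.
\end{description}
\end{theorem}

The number of outliers can be reduced further at the expense of the distortion.

\begin{theorem}\label{thm:trade}
If $k\ge1$ and the input also contains $\varepsilon\in(0,c]$, then outcome (2) can be replaced by a
\[
\left((1+\varepsilon)k,\ O\!\left(\frac{c^2\log^9(ck)}{\min\{\varepsilon,\varepsilon^2\}}\right)\right)\text{-embedding}.
\]
\end{theorem}

It is natural to ask for $O(k)$ outliers and nearly linear distortion together. This is NP-hard.

\begin{theorem}\label{thm:hard}
Fix $x,y\ge0$ with $x+3y<1$. Given $G$, $k$ and $c$, it is NP-hard to distinguish the case where $G$ has a $(k,c)$-embedding into the line from the case where it has no $(c^xk,c^{1+y})$-embedding.
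\end{theorem}

In particular, for every $\delta>0$ it is hard to achieve $c^{1-\delta}k$ outliers with distortion $c^{1+\delta/4}$. So neither exponent of $c$ in Theorem~\ref{thm:main} can be lowered while the other is kept. We do not determine the whole trade-off. Up to polylogarithmic factors, Theorem~\ref{thm:trade} achieves $(c^xk,c^{1+y})$ when $x+y\ge1$, and the region between this line and $x+3y=1$ remains open. For $O(k)$ outliers, the best exponent of the distortion lies between $4/3$ and $2$.

\subsection{Related work}

\textbf{Embeddings without outliers.}
B\u{a}doiu \etal~\cite{BDG} embed an unweighted graph of optimal distortion $c$ with distortion $O(c^2)$. Fellows \etal~\cite{FFL} solve the problem exactly in time exponential in $c\log c$. For weighted inputs, B\u{a}doiu, Chuzhoy, Indyk and Sidiropoulos \cite{BCIS} proved polynomial hardness of approximation.

\textbf{Outlier embeddings.}
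These were introduced by Sidiropoulos, Wang and Wang \cite{SWW}, for isometric embeddings and additive distortion. After \cite{CS}, multiplicative distortion was studied for Euclidean space by Chawla and Sheridan \cite{ChS}, and for random trees by Chawla, Filtser, Sheridan and Trachtenberg \cite{CFST}. We know of no published improvement on \cite{CS} for the line.

\textbf{Borrowed techniques.}
Our rounding step follows Feige's analysis of bandwidth \cite{Feige}, with the embeddings of Rao \cite{Rao} and Krauthgamer \etal~\cite{KLMN}. We measure spanning trees by random partitions, as in \cite{FRT}. The proof of Theorem~\ref{thm:trade} discards unpadded points, as in Mendel and Naor \cite{MN}, and clusters points according to their distance from an embedded set, as in \cite{LN,CFST}. The idea of fitting keys into a host graph in a hardness proof is from \cite{Unger,BCIS}.

\subsection{High-level overview of the algorithm}

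We look for a Lipschitz function on $V$ in which the retained vertices of each level have a short spanning tree. Listing the levels one after another then gives an embedding.

\textbf{Isolating the outliers.}
Only $O(ck)$ vertices lie near an outlier in the unknown solution. The other vertices are \emph{good}. They all lie in a strip around one shortest path, which we cut into blocks of $O(c^2)$ vertices.

\textbf{Spreading a block.}
We build a metric on each block, one scale at a time. When a ball holds too many vertices, a semidefinite program tries to split it by a function whose levels are cheap to connect. If the program is infeasible, then most of the ball is not good and we discard it. The functions are combined by taking maxima, so their costs do not compound across scales.

\textbf{Rounding.}
We project each block metric to the line at random. The Local Lemma lets all blocks succeed together, so no factor depends on $n$.

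\textbf{Reinserting outliers.}
For Theorem~\ref{thm:trade} we put most of the discarded vertices back. Where many of them accumulate, we cut the graph into well-separated clusters and list these consecutively.

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:main} states the technical lemmas and derives Theorems~\ref{thm:main} and~\ref{thm:trade}. The lemmas are proved in Sections~\ref{sec:strip}--\ref{sec:reinsert}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and embeddings}

Logarithms are to base $2$, and $\ball_\rho(z,r)$ is the closed ball in a pseudo-metric $\rho$. For $Y\subseteq V$, let $\mst(Y)$ be the length of a minimum spanning tree of $(Y,d)$. If $Y$ lies on a tree of length $\ell$ in $(V,d)$, then $\mst(Y)\le2\ell$. Conversely, $Y$ can be listed efficiently along a walk of length at most $2\,\mst(Y)$. Mapping vertices to the times at which a walk visits them is always non-contracting. In particular every graph has distortion at most $2n$, so we assume $c\le 2n$. We also assume $k<n$.

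When $G$ has a $(k,c)$-embedding, we fix one for the analysis, say $f:S\to\R$. We extend it to the $c$-Lipschitz function $F(v)=\min_{u\in S}(f(u)+c\,d(u,v))$ on $V$. Since $f$ is non-contracting, the following holds.
\begin{description}
\item{(W)} At most $\ell+1$ vertices of $S$ map into any interval of length $\ell$, and they lie on a walk of length at most $\ell$.
\end{description}

\subsection{Some useful results}

\begin{theorem}[\cite{CKR,FRT}; see {\cite[Lemma 3.1]{MN}}]\label{thm:ckr}
Given a finite metric space and $R>0$, one can efficiently sample a partition into parts of diameter at most $R$ such that, for all $z$ and $r\le R/8$, the ball $\ball(z,r)$ meets more than one part with probability at most
\[
\frac{16r}{R}\ln\frac{|\ball(z,R)|}{|\ball(z,R/8)|}.
\]
\end{theorem}

\begin{theorem}[Arora, Rao and Vazirani \cite{ARV}]\label{thm:arv}
For every $\sigma>0$ there is $\delta>0$ with the following property. Given $M\ge2$ unit vectors whose squared distances satisfy the triangle inequality and have average at least $\sigma$, one can find in expected polynomial time two subsets of size at least $\delta M$ at squared distance at least $\delta/\sqrt{\log M}$.
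\end{theorem}

\begin{theorem}[Moser and Tardos \cite{MT}]\label{thm:lll}
Consider $M$ events determined by independent random variables. Suppose each has probability at most $p$ and shares variables with at most $\Delta\geq1$ others, where $ep(\Delta+1)\le1$. Then repeatedly resampling the variables of an event that occurs avoids all the events, after $O(M)$ resamplings in expectation.
\end{theorem}

\begin{theorem}[Goemans and Williamson \cite{GW}]\label{thm:gw}
If edge capacities of total size $\ell$ give capacity at least $1$ to every cut of $G$ that separates two vertices of $Y$, then $Y$ lies on a subtree of $G$ with at most $2\ell$ edges.
\end{theorem}

We describe our algorithms over the reals. Solving the semidefinite programs and sampling to polynomially many bits changes only constants.

\section{The Main Algorithm}\label{sec:main}

\subsection{Technical ingredients}

\textbf{The strip.}
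The first ingredient selects the part of the graph that we work in, together with weighted sets that measure spanning trees.

\begin{lemma}[Strip]\label{lem:strip}
Given $s,s'\in V$, one can compute in expected polynomial time a connected subgraph $G'=G[V']$, a partition of $V'$ into \emph{blocks} $B_0,B_1,\ldots$, and a family of \emph{cells} $C\subseteq V'$ with weights $w_C>0$, such that:
\begin{description}
\item{(S1)} $|B_j|\le250c^2$, and for $u\in B_i$, $v\in B_j$,
\[
80c(|i-j|-1)\le d(u,v)\le120c(|i-j|+1),\qquad d_{G'}(u,v)\le d(u,v)+40c.
\]
\item{(S2)} Every cell is connected in $G'$ and has diameter at most $c$.
\item{(S3)} If $Y\subseteq V'$ has diameter $O(c)$, then $\mst(Y)=O(w(Y))$, where $w(Y)$ is the total weight of the cells meeting $Y$.
\end{description}
\end{lemma}

Let $j(v)$ be the index of the block containing $v$. For a cell $C$, fix $v_C\in C$ and let $C^+$ consist of $C$ and its neighbors in $G'$. By (S1), $C^+$ lies in two consecutive blocks. For a function $g$, put $J_g(C)=[\min_{C^+}g,\max_{C^+}g]$.

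Let $Z_j=B_{j-1}\cup B_j\cup B_{j+1}\cup\{\bot,\top\}$. We regard functions and pseudo-metrics on $Z_j$ as defined on $V'$, by sending all earlier blocks to $\bot$ and all later blocks to $\top$. A pseudo-metric $\rho$ on $Z_j$ is \emph{admissible} if $\rho\le d$ on $V'$, and its cost is
\[
\cost(\rho)=\sum_C w_C\,\diam_\rho(C^+).
\]
Both notions apply to a function $g$ through the pseudo-metric $|g(u)-g(v)|$.

Call $(s,s')$ \emph{correct} if $G$ has a $(k,c)$-embedding, and our fixed $f$ is smallest at $s$ and largest at $s'$.

\begin{lemma}[Good vertices]\label{lem:good}
If $(s,s')$ is correct, there is $\Gamma\subseteq V'$ with $|V\setminus\Gamma|\le7ck$ and the following property. For every $j$ and $W\subseteq\Gamma\cap B_j$ there is an admissible $g:Z_j\to[0,|W|/c]$ of cost $O(|W|\log c)$, with $g(\bot)=0$ and $g(\top)=|W|/c$, that maps $W$ onto $\{(i-\frac12)/c:1\le i\le|W|\}$.
\end{lemma}

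\textbf{Spreading.}
The algorithm does not know $\Gamma$, but the existence of these functions suffices.

\begin{lemma}[Spreading]\label{lem:spread}
For each $j$ one can compute in expected polynomial time a set $U_j\subseteq B_j$ and an admissible pseudo-metric $\rho_j$ on $Z_j$, of diameter $\rho_j(\bot,\top)=O(c)$, such that for all $z\in Z_j$ and $T\ge1$,
\[
|U_j\cap\ball_{\rho_j}(z,T)|+\sum_{C^+\subseteq\ball_{\rho_j}(z,T)}w_C\,\diam_{\rho_j}(C^+)=O(Tc\log^{5/2}c).
\]
If $(s,s')$ is correct, then $|B_j\setminus U_j|\le2|B_j\setminus\Gamma|$.
\end{lemma}

\textbf{Rounding.}
The next lemma turns the block metrics into an embedding.

\begin{lemma}[Rounding]\label{lem:round}
Given all $U_j$ and $\rho_j$, let $U=\bigcup_jU_j$. One can compute in expected polynomial time a set $N\subseteq U$ with $|V'\setminus N|\le5|V'\setminus U|$, and an embedding of $(N,d)$ into the line with distortion $O(c\log^6c)$.
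\end{lemma}

\textbf{Reinsertion.}
Two more ingredients are needed for Theorem~\ref{thm:trade}.

\begin{lemma}[Density reduction]\label{lem:lp}
Given $\theta\in(0,1)$, one can in polynomial time either rule out a $(k,c)$-embedding, or compute $X\subseteq V$ with $|V\setminus X|\le k/(1-\theta)$ such that $\mst(Y)\le(12c/\theta)\,\diam(Y)$ for all $Y\subseteq X$.
\end{lemma}

\begin{lemma}[Reinsertion]\label{lem:reinsert}
Suppose we are given a nonempty $N\subsetneq V$ with an embedding into the line of distortion at most $D$, where $D\ge2$, and a set $X\subseteq V$ with $\mst(Y)\le D\cdot\diam(Y)$ for all $Y\subseteq X$. Let $q=|V\setminus N|$, $\lambda=\log(qD)$ and $t\ge1$. In expected polynomial time one can discard $O(q\lambda^2/t)$ vertices of $X$ and embed the rest into the line with distortion $O(tD\lambda)$.
\end{lemma}

\subsection{The algorithm}

We carry out Steps 1--3 for every pair $(s,s')\in V^2$.
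\begin{description}
\item{\textbf{Step 1: Strip.}} Compute the blocks and cells of Lemma~\ref{lem:strip}.
\item{\textbf{Step 2: Spreading.}} Apply Lemma~\ref{lem:spread} to every block.
\item{\textbf{Step 3: Rounding.}} Compute $N$ and its embedding by Lemma~\ref{lem:round}.
\item{\textbf{Step 4: Selection.}} If some pair gives $|V\setminus N|\le70ck$, return its embedding. Otherwise report that there is no $(k,c)$-embedding.
\end{description}

\subsection{Analysis of the main algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every embedding computed in Step 3 has distortion $O(c\log^6c)$. If $G$ has a $(k,c)$-embedding, then for the correct pair
\[
|V\setminus N|\le|V\setminus V'|+5|V'\setminus U|\le|V\setminus V'|+10|V'\setminus\Gamma|\le70ck.
\]
Hence a negative report is always right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
The number of outliers is an integer, so we may assume $\varepsilon\ge1/(2k)$. Run the algorithm above, and apply Lemma~\ref{lem:lp} with $\theta=\min\{\varepsilon,1\}/3$. Unless one of them rules out a $(k,c)$-embedding, we obtain $N$ with $q\le70ck$ and $X$ with $|V\setminus X|\le(1+\varepsilon/2)k$. If $N=V$ we are done, and if $N$ is empty we add one vertex to it.

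Lemma~\ref{lem:reinsert} now applies with $D=O(c\log^6c/\theta)$ and $\lambda=O(\log(ck))$. Taking $t$ to be a large constant times $c\lambda^2/\varepsilon$, it discards at most $\varepsilon k/2$ further vertices. The distortion is $O(tD\lambda)=O(c^2\log^9(ck)/(\varepsilon\theta))$.
\end{proof}

\section{Constructing the Strip}\label{sec:strip}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
Let $P=p_0,p_1,\ldots$ be a shortest path from $s$ to $s'$, and grow a breadth-first forest from the vertices of $P$. Let $\widehat B_j$ consist of the vertices of depth at most $10c$ whose root $p_i$ has $\lfloor i/(100c)\rfloor=j$. Call $\widehat B_j$ \emph{crowded} if it has more than $250c^2$ vertices. Put $B_j=\widehat B_j\cap V(P)$ in that case, and $B_j=\widehat B_j$ otherwise. Routing through the roots gives (S1). The bounds on $d$ in (S1) also hold for the sets $\widehat B_j$.

A \emph{sample} consists of one partition of $(V',d_{G'})$ for each power of two $r\in[\frac12,c]$, drawn from Theorem~\ref{thm:ckr} with diameter $r$. We split every part into its connected components in $G'$. Balls of radius $c$ have $O(c^2)$ vertices, so by telescoping every edge $e$ of $G'$ satisfies
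\[
\sum_r r\cdot\Pr[e\text{ is cut at scale }r]=O(\log c).
\]
Take $M=O(c^2\log n)$ independent samples. By Hoeffding's inequality, with probability at least $1/2$ this bound holds for the empirical frequencies of all edges. We repeat until it does. The cells are the parts of all the samples, and a part at scale $r$ has weight $r/M$. This gives (S2).

For (S3), fix a sample and choose a vertex of $Y$ in every cell that meets $Y$. Join the vertex chosen in a cell of scale $r$ to the one chosen in the cell of scale $2r$ that contains it. This costs at most $2r$. Join the vertices chosen at the top scale to each other, at cost $O(c)$ each. Cells of scale $\frac12$ are singletons, so we have connected $Y$. Averaging over the samples proves (S3).
\end{proof}

In one partition, a walk meets at most one more cell than the number of its steps that are cut. Therefore
\begin{equation}\label{eq:walk}
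\text{the cells meeting a walk of length at most $4c$ in $G'$ have total weight } O(c\log c).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\Gamma$ consist of the vertices $v\in S$ such that $|F(v)-F(x)|>2c$ for all $x\notin S$, and $v\notin\widehat B_{j-1}\cup\widehat B_j\cup\widehat B_{j+1}$ for all crowded $\widehat B_j$. By (W), the first condition excludes at most $(4c+1)k$ vertices of $S$. Also by (W), each $\widehat B_j$ contains at most $120c^2+1$ vertices of $S$. So a crowded set contains at least $125c^2$ outliers, and the second condition excludes at most $3k$ vertices of $S$. Thus $|V\setminus\Gamma|\le(4c+5)k\le7ck$.

Let $v\in\Gamma$, and let $S_v$ be the set of vertices $u$ with $|F(u)-F(v)|\le2c$. Then $S_v\subseteq S$, so $S_v\subseteq\ball_d(v,2c)$. We record two consequences.

First, $F$ moves along $P$ from $\min f$ to $\max f$ in steps of size at most $c$. Hence $P$ meets $S_v$, and $v$ lies in some $\widehat B_j$. By (W), $S_v$ lies on a walk of length at most $4c$. This walk contains $v$, so it stays in $\widehat B_{j-1}\cup\widehat B_j\cup\widehat B_{j+1}$. None of these sets is crowded, so the walk lies in $G'$. In particular $v\in B_j$.

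Second, suppose $j(u)\le j-2$. Then $s$ is joined to $u$ by a path within the blocks of index at most $j-2$. This path avoids $S_v$ by (S1), so $F(u)<F(v)-2c$. Symmetrically, $F(u)>F(v)+2c$ if $j(u)\ge j+2$.

Given $W\subseteq\Gamma\cap B_j$, let $I=\bigcup_{v\in W}[F(v)-\frac12,F(v)+\frac12]$. These intervals have disjoint interiors. Writing $|\cdot|$ for Lebesgue measure, define
\[
g(u)=\tfrac1c\,\bigl|I\cap(-\infty,F(u)]\bigr|.
\]
This function is $1$-Lipschitz and takes the required values on $W$. By the second observation, it equals $0$ on the blocks sent to $\bot$ and $|W|/c$ on those sent to $\top$.

To bound its cost, let $y$ be within $\frac12$ of $F(v)$ for some $v\in W$, and suppose $y\in J_F(C)$. The set $C^+$ is connected by edges incident to $C$, so some vertex of $C$ has $F$-value within $c$ of $y$. Thus $C$ meets $S_v$. By the first observation and \eqref{eq:walk}, these cells have total weight $O(c\log c)$. Integrating over $y\in I$ and dividing by $c$ gives $\cost(g)=O(|W|\log c)$.
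\end{proof}

\section{Spreading a Block}\label{sec:spread}

In this section we prove Lemma~\ref{lem:spread} for a fixed $j$.

\subsection{The algorithm}

For $W\subseteq B_j$ with $|W|\ge4$, put $\Lambda=|W|/c$. The program $\mathrm{SDP}(W)$ asks for vectors $(y_z)_{z\in Z_j}$ of squared norm $\Lambda/4$ such that $\tau(u,v)=\|y_u-y_v\|^2$ is an admissible pseudo-metric and
\[
\cost(\tau)\le C_1|W|\log c,\qquad \tau(\bot,\top)\ge\frac\Lambda2,\qquad \frac1{|W|^2}\sum_{u,v\in W}\tau(u,v)\ge\frac{\Lambda}{32}.
\]
Here $C_1$ is the constant implicit in Lemma~\ref{lem:good}.

If $(s,s')$ is correct and $M=|W\cap\Gamma|$ is at least $|W|/2$, then the program is feasible. Indeed, take the function $g$ of Lemma~\ref{lem:good} for $W\cap\Gamma$. Let $y_z\in L_2[0,\Lambda]$ equal $\frac12$ on $[0,g(z)]$ and $-\frac12$ elsewhere. Then $\tau(u,v)=|g(u)-g(v)|$, and the sum of $\tau$ over $(W\cap\Gamma)^2$ is $(M^3-M)/(3c)\ge|W|^3/(32c)$.

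The \emph{load} of a function $g$ at $y\in\R$ is the total weight of the cells with $y\in J_g(C)$. An \emph{$A$-ramp of height $H$ from $W_0$ to $W_1$} is an admissible $g:Z_j\to[0,H]$ that equals $0$ on $W_0$, equals $H$ on $W_1$, and has load at most $A$ almost everywhere.

\begin{lemma}\label{lem:ramp}
Let $\tau$ be admissible, with $\tau(W_0,W_1)\ge\ell>0$, and let $H\le\ell/2$. Then one can compute a $(2\,\cost(\tau)/\ell)$-ramp of height $H$ from $W_0$ to $W_1$.
\end{lemma}
\begin{proof}
The load of $g'=\min\{\tau(\cdot,W_0),\ell\}$ has integral at most $\cost(\tau)$. So the set $I\subseteq[0,\ell]$ on which it is at most $2\,\cost(\tau)/\ell$ has measure at least $\ell/2$. Put $g(u)=\min\{H,|I\cap[0,g'(u)]|\}$. At almost every point of $[0,H]$, the load of $g$ equals the load of $g'$ at a point of $I$.
\end{proof}

Suppose $\mathrm{SDP}(W)$ is feasible. Theorem~\ref{thm:arv} gives $W_0,W_1\subseteq W$ of size at least $\delta|W|$ with $\tau(W_0,W_1)\ge\delta\Lambda/\sqrt{\log c}$, for an absolute constant $\delta\le1$. Let $\kappa=12\sqrt{\log c}/\delta$. If $|W|>\kappa cR$, then Lemma~\ref{lem:ramp} gives an $A$-ramp of height $3R$ from $W_0$ to $W_1$, where $A=O(c\log^{3/2}c)$. It also gives an $A$-ramp of height $\Lambda/4$ from $\bot$ to $\top$.

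The algorithm maintains a set $U\subseteq B_j$ and a list of admissible functions, called \emph{coordinates}. At all times, $\rho(u,v)$ denotes the maximum of $|g(u)-g(v)|$ over the coordinates $g$.
\begin{description}
\item{\textbf{Step 1.}} If $|B_j|\le\kappa c$, return $U=B_j$ and $\rho=0$. Otherwise, if $\mathrm{SDP}(B_j)$ is infeasible, return $U=\emptyset$ and $\rho=0$.
\item{\textbf{Step 2.}} Set $U=B_j$. The first coordinate is an $A$-ramp $g_0$ of height $H=|B_j|/(4c)$ from $\bot$ to $\top$.
\item{\textbf{Step 3.}} For each power of two $R$ with $1\le R<|B_j|/(\kappa c)$, in decreasing order, run the following \emph{phase}. While some set $W=U\cap\ball_\rho(z,R)$ has more than $\kappa cR$ vertices, solve $\mathrm{SDP}(W)$.
\begin{itemize}
\item If it is infeasible, remove $W$ from $U$.
\item Otherwise compute $W_0,W_1$ and a ramp $g$ of height $3R$ as above. Add the coordinate $\tilde g=\min\{g,\chi\}$, where $\chi=\max\{0,4R-\rho(z,\cdot)\}$.
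\end{itemize}
\end{description}
At the end we return $U_j=U$ and $\rho_j=\rho$.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
The removed sets are disjoint. If $(s,s')$ is correct, more than half of each lies outside $\Gamma$, so $|B_j\setminus U_j|\le2|B_j\setminus\Gamma|$. The other claims are immediate if we stop in Step 1, so assume we do not. All coordinates are admissible and take values in $[0,H]$, since $3R\le H$. Hence $\rho$ is admissible and has diameter $\rho(\bot,\top)=H=O(c)$.

Call the addition of a coordinate in Step 3 a \emph{split}. Since $\chi\ge3R$ on $W$, a split raises the distance of every pair in $W_0\times W_1$ from at most $2R$ to at least $3R$. In particular each phase has polynomially many iterations. Distances only grow and $U$ only shrinks, so for every power of two $R\ge1$,
\begin{equation}\label{eq:inv}
|U\cap\ball_\rho(z,R)|\le\kappa cR\qquad\text{for all }z
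\end{equation}
holds from the end of phase $R$ onwards. If there is no phase $R$, it holds from the start. This bounds the first term in the lemma.

For the second term, fix a ball $Q=\ball_{\rho_j}(z_0,T)$. Assign each cell with $C^+\subseteq Q$ and $\diam_{\rho_j}(C^+)>0$ to the earliest coordinate that attains this diameter. The image of $Q$ under any coordinate lies in an interval of length $2T$. So the cells assigned to $g_0$ contribute at most $2AT$.

Let $C$ be assigned to a coordinate $\tilde g=\min\{g,\chi\}$ from phase $R$. Let $\tilde g$ be smallest on $C^+$ at $u$ and largest at $v$. Before this split, the $\rho$-diameter of $C^+$ was less than $\tilde g(v)-\tilde g(u)$. Since $\chi$ was $1$-Lipschitz for that $\rho$,
\[
\chi(u)>\chi(v)-(\tilde g(v)-\tilde g(u))\ge\tilde g(u).
\]
Thus $\tilde g(u)=g(u)$, while $\tilde g(v)\le g(v)$. It follows that $J_{\tilde g}(C)\subseteq J_g(C)$. As $g$ is an $A$-ramp, the cells assigned to $\tilde g$ contribute at most $A\min\{3R,2T\}$.

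Moreover $\chi(v)>0$, so $v$ was within distance $5R$ of every vertex of $W$. All coordinates from $\tilde g$ onwards take values in $[0,3R]$, so this remains true in $\rho_j$. Therefore $W\subseteq\ball_{\rho_j}(z_0,T+5R)$.

We now count the splits of phase $R$ that receive a cell. Consider $U$ and $\rho$ at the start of the phase. By \eqref{eq:inv} for larger radii, $U$ has $O(\kappa c(T+R))$ vertices within distance $T+5R$ of $z_0$. Each has at most $2\kappa cR$ vertices of $U$ within distance $2R$. Every split that we are counting separates at least $(\delta\kappa cR)^2$ of these pairs, and no pair is separated twice in the phase. So there are $O(1+T/R)$ such splits, and together they contribute $O(AT)$. Summing over the $O(\log c)$ phases gives $O(Tc\log^{5/2}c)$.
\end{proof}

\section{Rounding}\label{sec:round}

We prove Lemma~\ref{lem:round} by first constructing a function on $V'$ and then ordering its levels.

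\subsection{Projecting to the line}

The next lemma is essentially due to Krauthgamer \etal~\cite{KLMN}. We include a proof to make the computation explicit.

\begin{lemma}\label{lem:rigid}
Let $(Z,\rho)$ be a metric space with at most $M$ points and diameter at most $M$, where $M\ge2$. One can compute in expected polynomial time vectors $(\mathbf x_z)_{z\in Z}$ with $\|\mathbf x_u-\mathbf x_v\|\le\rho(u,v)$, such that whenever $\rho(z,Y)\ge1$, the distance from $\mathbf x_z$ to the span of $\{\mathbf x_y:y\in Y\}$ is at least $\rho(z,Y)/\eta$. Here $\eta=O(\log M)$.
\end{lemma}
\begin{proof}
Write $\mu_z(r)=\ln|\ball(z,r)|$. For powers of two $R\in[\frac12,M]$, let
\[
a_R(z)=1+\int_1^2\bigl(\mu_z(sR)-\mu_z(sR/16)\bigr)\,ds,\qquad e_R(z)=1+\mu_z(4R)-\mu_z(R/32).
\]
Then $1+\mu_z(R)-\mu_z(R/8)\le a_R(z)\le e_R(z)$ and $\sum_Re_R(z)=O(\log M)$. If $\delta=\rho(u,v)\le R/32$, then $\mu_u(r-\delta)\le\mu_v(r)\le\mu_u(r+\delta)$. Integrating gives $|a_R(u)-a_R(v)|\le17e_R(u)\delta/R$.

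For each $R$, draw $m=O(\log M)$ partitions of diameter $R$ from Theorem~\ref{thm:ckr}. The ball $\ball(z,R/(32a_R(z)))$ lies in one part with probability at least $1/2$. We repeat until, for all $z$ and $R$, this happens in at least $m/4$ of the partitions. Every part $C$ gives a coordinate
\[
z\mapsto m^{-1/2}\,a_R(z)\min\{R,\rho(z,Z\setminus C)\}.
\]

In one partition, at most two coordinates distinguish $u$ from $v$. Each differs by $O(m^{-1/2}(e_R(u)+e_R(v))\rho(u,v))$, whether or not $\rho(u,v)\le R/32$. So the map is $O(\log M)$-Lipschitz. If $R<\rho(z,Y)\le2R$, then at least $m/4$ coordinates vanish on $Y$ and are at least $m^{-1/2}R/32$ at $z$. So the distance to the span is at least $R/64$. Scaling down by $O(\log M)$ finishes the proof.
\end{proof}

Write $s_j(C)=\diam_{\rho_j}(C^+)$. We associate with block $j$ a set of \emph{items} $i$, each with a location $z_i\in V'$, a weight $\omega_i$ and a radius $r_i$.
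\begin{itemize}
\item Every $u\in U_j$ gives an item at $u$, of weight $1$ and radius $1$.
\item Every cell with $s_j(C)>0$ gives an item at $v_C$, of weight $w_C\min\{1,s_j(C)\}$ and radius $\max\{1,s_j(C)\}$.
\end{itemize}
All locations lie in the blocks $B_{j-2},\ldots,B_{j+2}$. By Lemma~\ref{lem:spread}, the sum of $\omega_ir_i$ over the items with $\max\{r_i,\rho_j(z,z_i)\}\le T$ is $O(Tc\log^{5/2}c)$. Summing over the $O(\log c)$ relevant powers of two $T$, we get
\begin{equation}\label{eq:harm}
\sum_i\frac{\omega_ir_i}{\max\{r_i,\rho_j(z,z_i)\}}=O(c\log^{7/2}c)\qquad\text{for all }z\in Z_j.
\end{equation}

\begin{lemma}\label{lem:phi}
There are $L=\Theta(\sqrt{\log c})$ and $A=\Theta(c\log^6c)$ for which one can compute in expected polynomial time a function $\varphi:V'\to\R$ such that:
\begin{description}
\item{(P1)} $|\varphi(u)-\varphi(v)|\le L\max_j\rho_j(u,v)$ whenever $|j(u)-j(v)|\le1$.
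\item{(P2)} $\varphi(u)\le\varphi(v)$ whenever $j(v)\ge j(u)+3$.
\item{(P3)} For all $j$ and $t\in\R$, the items of block $j$ with $|\varphi(z_i)-t|\le3Lr_i$ have total weight at most $A$.
\end{description}
\end{lemma}
\begin{proof}
In $(Z_j,\rho_j)$, identify $\bot$ with $\top$, take the quotient metric, and apply Lemma~\ref{lem:rigid} with $M=O(c^2)$. Let $\xi_j$ be independent standard Gaussian vectors, and let $L_0=L/12$. Put
\[
\psi_j(z)=\langle\xi_j,\mathbf x_z-\mathbf x_\bot\rangle,\qquad
\varphi_j(z)=L_0\bigl(\rho_j(\bot,z)-\rho_j(\top,z)\bigr)+\psi_j(z),\qquad
\varphi=\sum_j\varphi_j.
\]
Let $E_j$ be the event that $\psi_j$ is not $L_0$-Lipschitz for $\rho_j$, or that (P3) fails for $j$.

Suppose no $E_j$ occurs. Each $\varphi_j$ is then $3L_0$-Lipschitz for $\rho_j$. At most four of these functions vary on two given consecutive blocks, which proves (P1). Next, $\psi_j$ vanishes at $\bot$ and $\top$, and $\rho_j(\bot,\top)$ is the diameter. Hence
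\[
\varphi_j(z)-\varphi_j(\bot)\ge L_0\rho_j(\bot,z)-|\psi_j(z)|\ge0,
\]
and likewise $\varphi_j(z)\le\varphi_j(\top)$. If $j(v)\ge j(u)+3$, then for every $j$ either $u$ is sent to $\bot$ or $v$ is sent to $\top$. This proves (P2).

Condition (P3) is unaffected by adding a constant to $\varphi$. So $E_j$ depends only on the $\xi_{j'}$ with $|j'-j|\le3$, and shares variables with at most $12$ other events. By Theorem~\ref{thm:lll}, it remains to show that $\Pr[E_j]\le1/50$.

A union bound over the $O(c^4)$ pairs shows that $\psi_j$ is $L_0$-Lipschitz with probability at least $0.99$, if the constant in $L$ is large enough. Now condition on all $\xi_{j'}$ with $j'\ne j$, so that $\varphi=h+\psi_j$ for a fixed function $h$. For an integer $t$, let $X_t$ be the total weight of the items with $|\varphi(z_i)-t|\le4Lr_i$.

Consider a sequence of items $i_1,\ldots,i_q$, and let $\delta_l$ be the $\rho_j$-distance from $z_{i_l}$ to the set $\{\bot,\top,z_{i_1},\ldots,z_{i_{l-1}}\}$. Suppose $\delta_l\ge1$. Given the values of $\psi_j$ at the earlier locations, $\psi_j(z_{i_l})$ is Gaussian with standard deviation at least $\delta_l/\eta$. So in all cases, the conditional probability that $i_l$ is counted in $X_t$ is
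\[
O(L\eta)\cdot\frac{r_{i_l}}{\max\{r_{i_l},\delta_l\}}.
\]
Expand $X_t^q$ and sum over $i_q,i_{q-1},\ldots,i_1$ in turn. Each $\delta_l$ is a minimum over at most $q+1$ points, so \eqref{eq:harm} gives
\[
\mathbb E[X_t^q]\le\bigl(O(L\eta q\cdot c\log^{7/2}c)\bigr)^q.
\]
Take $q$ to be a large constant times $\log c$. By Markov's inequality, $\Pr[X_t>A]\le e^{-q}$ for a suitable $A=\Theta(c\log^6c)$.

If $\psi_j$ is $L_0$-Lipschitz, then $|\psi_j|=O(Lc)$. A failure of (P3) then implies $X_t>A$ for an integer $t$ within $O(Lc)$ of one of the $O(c^2)$ values $h(z_i)$. A union bound over these $O(Lc^3)$ integers completes the proof.
\end{proof}

\subsection{Ordering the levels}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Take a depth-first traversal of a spanning tree of $G'$. Each step of the traversal is \emph{owned} by its endpoint farther from the root, so a vertex owns at most two steps. A step is \emph{dead} if its owner is not in $U$. A time is \emph{poor} if more than half of the steps are dead in some segment of the traversal that starts at that time. Covering the poor times greedily from the left by such segments shows that there are at most $4|V'\setminus U|$ of them. Let $N$ consist of the vertices of $U$ whose first visit is not at a poor time. Then $|V'\setminus N|\le5|V'\setminus U|$.

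Let $\varphi$ be given by Lemma~\ref{lem:phi}. We claim that for all $i$ and $t$, the set
\[
Y=\{v\in N\cap B_i:t\le\varphi(v)<t+L\}
\]
satisfies $\mst(Y)=O(A)$.

From the first visit of each $v\in Y$, follow the traversal until $\varphi$ leaves $[t-L,t+2L]$, or $c$ steps have been taken, or the traversal ends. These segments stay in $B'=B_{i-1}\cup B_i\cup B_{i+1}$. By (P1), their $\varphi$-values are within $3L$ of $t$. By (P3), they contain at most $3A$ vertices of $U$, and hence at most $6A$ steps that are not dead. A segment that starts earlier also ends no later. So if we add the segments from right to left, each adds only a prefix of itself, of which at most half is dead. Their union therefore has at most $12A$ steps.

Let $\nu(y)$ be the total weight of the cells that meet $B'$ and have $y\in J_\varphi(C)$. For such a cell let $s(C)=\max_js_j(C)$. If $s(C)>0$, the maximum is attained at some $j$ with $|j-i|\le3$. By (P1), $|J_\varphi(C)|\le Ls(C)$. So if $J_\varphi(C)$ meets $[t-L,t+2L]$, then $|\varphi(v_C)-t|\le3L\max\{1,s(C)\}$, and the intersection has length at most $3L\min\{1,s(C)\}$. Applying (P3) to the seven values of $j$ gives
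\[
\int_{t-L}^{t+2L}\nu(y)\,dy\le21LA.
\]
Choose $y_-\in(t-L,t)$ and $y_+\in(t+L,t+2L)$ with $\nu(y_\pm)\le21A$. Let $Y'$ be the set of endpoints of the steps in our segments that cross $y_-$ or $y_+$. Every cell meeting $Y'$ is counted in $\nu(y_-)$ or $\nu(y_+)$. By (S3), $\mst(Y')=O(A)$.

Every segment meets $Y'$, or has $c$ steps, or reaches the end of the traversal. So all but $O(A/c)$ components of their union meet $Y'$. Attaching each of the others at cost $O(c)$ proves the claim.

Now define $\level(v)=\lfloor\varphi(v)/L\rfloor+j(v)$. By (P2),
\begin{equation}\label{eq:level}
|j(u)-j(v)|\le\max\{2,|\level(u)-\level(v)|\}.
\end{equation}
In particular, a level meets at most three consecutive blocks. By the claim, its vertices in $N$ can be listed along a walk of length at most $A'=O(A)$. We may take $A'\ge360c$. Map $v\in N$ to $2A'\cdot\level(v)$ plus the time at which this walk visits $v$.

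This map is non-contracting within a level. It is non-contracting across levels by \eqref{eq:level} and (S1). For the expansion, it suffices to show $|\level(u)-\level(v)|\le3d(u,v)$. If $|j(u)-j(v)|\le1$, this follows from (P1). Otherwise $d_{G'}(u,v)\le\frac32d(u,v)$ by (S1), and each edge of $G'$ changes the level by at most $2$. The distortion is thus $O(A)=O(c\log^6c)$.
\end{proof}

\section{Reinserting Outliers}\label{sec:reinsert}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
We solve a linear program with variables $y_u\in[0,1]$, subject to $\sum_u(1-y_u)\le k$. For every $v\in V$ and integer $r\in[1,n]$, the program also has its own edge capacities, of total size at most $3cr$. These must support, for each $u\in\ball_d(v,r)$ separately, a flow of value $y_u$ from $u$ to $v$.

If there is a $(k,c)$-embedding, then the indicator of $S$ is feasible. Indeed, by (W) the set $S\cap\ball_d(v,r)$ lies on a walk of length at most $2cr$, which we join to $v$ by a path of length at most $r$.

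Given a feasible solution, let $X=\{u:y_u\ge\theta\}$. Then $|V\setminus X|\le k/(1-\theta)$. For $Y\subseteq X$, take $v\in Y$ and $r=\diam(Y)$, divide the corresponding capacities by $\theta$, and apply Theorem~\ref{thm:gw}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reinsert}]
In this proof, $f$ is the given non-contracting embedding of $N$, and $F$ is a $D$-Lipschitz extension of $f$ to $V$. Let $h(u)=d(u,N)\le q$. Let $\pi(u)$ be the image under $f$ of a nearest vertex of $N$, so that $|\pi(u)-F(u)|\le Dh(u)$. A \emph{scale} is a power of two $\ell\in[1,q]$.

\medskip\noindent\textbf{Partitions.}
For each scale $\ell$, draw a partition of $V$ of diameter $\ell$ from Theorem~\ref{thm:ckr}, and split its parts into connected components. Call a part small if it has fewer than $\ell$ vertices. Merge adjacent small parts for as long as possible, and then attach each remaining small part to an adjacent part. The resulting parts are connected, have at least $\ell$ vertices, and have diameter at most $4\ell$. Since $|\ball_d(u,\ell)|\le q+2D\ell+1$, a ball of radius $\ell/t$ is cut with probability $O(\lambda/t)$. We draw two independent partitions $\mathcal P_\ell$ and $\mathcal P'_\ell$ of this kind.

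\medskip\noindent\textbf{A measure on the line.}
A part $C\in\mathcal P_\ell$ is \emph{remote} if it contains a vertex $x_C$ with $100\ell\le h(x_C)\le400\ell$. Then $96\ell\le h\le404\ell$ on $C$. So remote parts avoid $N$, and each vertex lies in at most three of them. Let $\nu$ put mass $1$ at $F(v)$ for each $v\notin N$, and mass $|C|$ at $\pi(x_C)$ for each remote part $C$. Its total mass is at most $4q$.

An interval $I$ with distinct integer endpoints is \emph{heavy} if $\nu(I)\ge|I|$. Define
\[
H(y)=\max\Bigl\{0,\ \max_{I\text{ heavy}}\bigl(|I|-\tfrac18\,\mathrm{dist}(y,I)\bigr)\Bigr\},\qquad \sigma(u)=H(F(u))/D.
\]
Both functions are $\frac18$-Lipschitz and at most $4q$. No interval that contains $y$ and is longer than $H(y)$ is heavy.

Choose heavy intervals greedily by decreasing length, keeping them disjoint. Their total length is at most $4q$, and their $19$-fold enlargements cover $\{H>0\}$. Hence only $O(q)$ vertices of $N$ have $\sigma(u)>0$.

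\medskip\noindent\textbf{Labels.}
Draw independent uniform thresholds $\tau_\ell\in[100\ell,200\ell]$. Let $\ell(u)$ be the largest scale $\ell$ with $\max\{h(u),\sigma(u)\}\ge\tau_\ell$, or $0$ if there is none. In either case
\begin{equation}\label{eq:scale}
\max\{h(u),\sigma(u)\}\le\max\{400\ell(u),200\}.
\end{equation}
The \emph{label} of $u$ consists of its scale $\ell=\ell(u)$, a type, and a \emph{container}:
\begin{itemize}
\item If $\ell=0$, the type is 0 and the container is $\{u\}$.
\item If $\ell>0$ and $h(u)\ge\tau_\ell$, the type is 1 and the container is the part of $\mathcal P_\ell$ containing $u$. This part is remote.
\item Otherwise the type is 2 and the container is the part of $\mathcal P'_\ell$ containing $u$.
\end{itemize}
We discard a vertex $u$ with $\ell(u)>0$ if the label is not constant on $\ball_d(u,\ell(u)/t)$, or if $\mathcal P'_\ell$ cuts $\ball_d(u,\ell/t)$ for some scale $\ell\le\ell(u)$.

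For $u$ to be discarded, one of three things must happen at some scale $\ell$:
\begin{itemize}
\item[(a)] $\tau_\ell$ is within $\ell/t$ of $h(u)$ or $\sigma(u)$;
\item[(b)] $\mathcal P'_\ell$ cuts $\ball_d(u,\ell/t)$;
\item[(c)] $u\notin N$ and $\mathcal P_\ell$ cuts $\ball_d(u,\ell/t)$.
\end{itemize}
Event (c) affects $O(q\lambda^2/t)$ vertices in expectation. Now condition on the partitions $\mathcal P_\ell$, which determine $\sigma$. Only $O(q)$ vertices can have $\ell(u)>0$, and each suffers (a) or (b) with probability $O(\lambda^2/t)$. So $O(q\lambda^2/t)$ vertices are discarded in expectation. We repeat the construction until the count is at most twice this bound.

A \emph{group} $B$ consists of the remaining vertices of $X$ with a given label. Let $C_B$ be its container. Let $x_B=x_{C_B}$ for type 1, and let $x_B$ be any member of $B$ otherwise. The \emph{position} of $B$ is $\pi(x_B)$.

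\medskip\noindent\textbf{The walk inside a group.}
Let $B$ have scale $\ell>0$. For a power of two $r$, an \emph{$r$-component} of $B$ is a connected component of the graph that joins vertices of $B$ at distance at most $r$.

For $r\ge1$, every $r$-component has diameter at most $8tr$. To see this, take a power of two $\ell'\in[tr,2tr)$. If $\ell'\le\ell$, the discarding rule puts the component inside one part of $\mathcal P'_{\ell'}$. Otherwise $\diam(B)\le4\ell\le8tr$.

Fix a minimum spanning tree of $(B,d)$. Its restriction to an $r$-component $Y$ is a minimum spanning tree of $Y$. Define a closed walk on $Y$ recursively: traverse this subtree, and on first entering an $(r/2)$-component, insert the walk of that component. The $\frac12$-components are single vertices, and their trivial walks are the \emph{designated visits}. By induction, the walk on $Y$ has length at most $2\log(2r)\,\mst(Y)$.

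Taking $r=4\ell$, the walk on $B$ has length $O(\lambda|C_B|)$, because $C_B$ is connected. For $u,v\in B$, take $r\in[d(u,v),2d(u,v))$. Both designated visits occur during the walk on one $r$-component $Y$, and $\mst(Y)\le8Dtr$. So they are $O(tD\lambda)\,d(u,v)$ apart.

\medskip\noindent\textbf{The embedding.}
Visit the vertices of $N$ in the order of $f$, taking time $|f(u)-f(v)|$ between consecutive vertices $u,v$. At the position of each group $B$, make a detour to $B$, follow its walk, and return. By \eqref{eq:scale} and $|C_B|\ge\ell$, the detour has length $O(\lambda|C_B|)$. For a type 0 group inside $N$ it has length zero. Map every remaining vertex of $X$ to the time of its designated visit. This map is non-contracting.

It remains to bound the expansion of a pair $u,v$ in different groups. Put $T=tD\,d(u,v)$. The discarding rule gives $\ell(u),\ell(v)\le t\,d(u,v)$. By \eqref{eq:scale}, the positions of both groups are within $O(T)$ of $F(u)$, and $H(F(u))=O(T)$. The latter implies:
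\begin{description}
\item{($*$)} Every interval within distance $O(T)$ of $F(u)$ has $\nu$-measure $O(T)$.
\end{description}
Since $f$ is non-contracting, such an interval also contains the $F$-images of only $O(T)$ vertices of $V$.

Let $J$ be the closed interval between the two positions. We show that $\sum|C_B|=O(T)$, where the sum is over the groups positioned in $J$.
\begin{itemize}
\item For type 0, $F(x_B)$ is within $200D$ of $J$, so there are $O(T)$ such groups.
\item For type 1, the sum is at most $\nu(J)=O(T)$.
\item For type 2 at scale $\ell$, we have $h(x_B)<\tau_\ell\le\sigma(x_B)$. Therefore
\[
H(\pi(x_B))\ge D\sigma(x_B)-\tfrac18Dh(x_B)\ge80D\ell.
\]
Since $H=O(T)$ on $J$, this gives $D\ell=O(T)$. So $F(C_B)$ lies within $O(T)$ of $F(u)$. Also $99\ell\le\sigma\le401\ell$ on $C_B$, so each vertex lies in at most three such containers. By ($*$), the sum is $O(T)$.
\end{itemize}
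The visits of $u$ and $v$ are thus at most $|J|+O(\lambda T)=O(tD\lambda)\,d(u,v)$ apart.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from the following packing problem. We are given positive integers $m$, $b$ and $a_1,\ldots,a_r$ in unary, with $\sum_ia_i=mb$. We must decide whether the $a_i$ can be divided into $m$ classes, each of sum at most $b$. This problem contains 3-Partition and is NP-hard \cite{GJ}.

\subsection{The construction}

Let $p=8mb$, and let $c$ be the least multiple of $100$ with $c^{1-x-3y}\ge10^{13}p^4$. Put
\[
t=\lceil c^y\rceil,\quad D=tc,\quad w=\Bigl\lfloor\frac{c}{10^8p^2t^2}\Bigr\rfloor,\quad \gamma=400wt,\quad z=500t\gamma,\quad k=6p^2\gamma.
\]
All these numbers are polynomial in $p$, and they satisfy
\[
p^2z\le c/500,\qquad c^xk\le w^2/2,\qquad c^{1+y}\le D.
\]

A \emph{strand} is a sequence of cliques, called \emph{layers}, in which consecutive layers are completely joined. We assemble strands from four kinds of \emph{pieces}:
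\begin{itemize}
\item a \emph{zone} has $z$ layers of size $c/100$, hence $5D\gamma$ vertices;
\item an \emph{inner wall} has $4D$ layers of size $w$;
\item an \emph{end wall} has $20D^2$ layers of size $w$;
\item a \emph{gap} has $2\gamma$ layers of size $1$.
\end{itemize}
Zones and walls, and their layers, are called \emph{thick}.

A \emph{chamber} consists of $b+1$ gaps alternating with $b$ zones. The \emph{host} is a strand made of $m$ chambers separated by inner walls, with an end wall at each end. For each $i$, the \emph{key} $i$ is a strand made of $a_i+1$ inner walls alternating with $a_i$ zones. There are at most $p$ pieces in total.

Finally, we add a \emph{hub} vertex. Consider the first and last layers of all thick pieces, except the two outermost layers of the host. We join the hub to one vertex in each of these layers by a new path of length $pz$, called a \emph{link}. There are at most $2p$ links. This defines $G$.

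The \emph{core} consists of the hub, the links, the zones, and the wall layers that have a link. It has diameter at most $4pz$.

\subsection{Analysis}

\begin{lemma}\label{lem:yes}
If there is a packing, then $G$ has a $(k,c)$-embedding.
\end{lemma}
\begin{proof}
We assign an integer level to every vertex. Along the host, each layer advances the level by one, except that each inner wall is spread evenly over $\gamma$ levels. The last layer of the left end wall is at level $0$.

Place the keys of each class one after another in a chamber. A key uses $a_i$ consecutive zones of the host, and its own zones receive the same levels as these. Each wall of the key between two zones is spread evenly over the $2\gamma$ levels of the corresponding gap. Its first wall uses the last $\gamma$ levels of the preceding gap, and its last wall uses the first $\gamma$ levels of the following gap. No two walls share a level.

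On a link that ends at level $\ell$, the vertex $i$ steps from that end receives level $\max\{0,\ell-i\}$. The hub is thus at level $0$. Adjacent vertices of $G$ have levels differing by at most one.

The outliers are the gap vertices, together with the link vertices at levels of gaps or of inner walls of the host. There are at most $(2p+1)\cdot2p\gamma\le k$ of them.

List the remaining vertices by level, keeping the layers of each wall in order and each layer and each subpath of a link contiguous. At level $0$ we list the wall layer first. Separate consecutive vertices on the line by their distance in $G$. The distances from the vertices of one level to their successors sum to at most $c/10$, as we now check.
\begin{itemize}
\item Level $0$, or a level of a zone, has at most two layers, the hub, and $2p$ subpaths of links. All of these lie in the core. The sum is at most $c/50+12p^2z$.
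\item Any other nonempty level lies in one wall and has at most $w\lceil4D/\gamma\rceil\le c/50$ vertices. Their successors are at distance $1$, except at the end of the wall, where there is one jump within the core.
\end{itemize}
Hence $u$ and $v$ are at most $(d(u,v)+1)c/10\le c\,d(u,v)$ apart on the line.
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ has a $(w^2/2,D)$-embedding, then there is a packing.
\end{lemma}
\begin{proof}
Let $f$ be such an embedding, scaled to be non-contracting. Call a layer \emph{empty} if all its vertices are outliers. At most $w/2$ thick layers are empty, so no thick piece is entirely empty.

\medskip\noindent\textbf{Markers.}
Consider a run of $e\ge1$ empty thick layers between two nonempty thick layers of a strand. The retained vertices in these two layers map into an interval of length at most $2De$. All these intervals together contain at most $3Dw/2$ images.

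In each wall $W$, consider the middle $2D$ layers, or the outermost $2D$ layers if $W$ is an end wall. They contain at least $2Dw-w^2/2>3Dw/2$ retained vertices. So one of these vertices maps outside all the intervals. We call its image the \emph{marker} of $W$.

This vertex is at distance more than $D$ from every vertex outside $W$. Hence the marker does not lie between the images of two adjacent vertices outside $W$. Together with the choice of the marker, this gives:
\begin{description}
\item{(M)} If a sequence of consecutive thick pieces of a strand does not include $W$, then all its retained vertices map to the same side of the marker of $W$.
\end{description}

\medskip\noindent\textbf{The end walls.}
All vertices outside the end walls are within distance $3D$ of the hub. So are the innermost nonempty layers of the two end walls. The images of these vertices span an interval $I$ of length at most $6D^2$. By non-contraction, the markers of the end walls lie outside $I$. If they were on the same side of $I$, the nearer one would separate two vertices of the other end wall, contrary to (M). So they lie on opposite sides.

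\medskip\noindent\textbf{The keys.}
Let a zone $Z$ of a key lie between the walls $W$ and $W'$. Call the open interval between their markers a \emph{slot}. Applying (M) to $W\cup Z\cup W'$ shows that the slot contains no marker. Applying (M) to $W\cup Z$ and to $Z\cup W'$ shows that it contains the images of all retained vertices of $Z$. Its length is therefore at least $5D\gamma-w^2/2>4D\gamma$.

Slots are intervals between consecutive markers, and different zones give different slots. So the slots are pairwise disjoint. The $a_i$ slots of key $i$, with their endpoints, form an interval $I_i\subseteq I$.

By (M), a thick piece of the host that has an image in a slot maps entirely into that slot. Such a piece is not a wall, because slots contain no markers.

\medskip\noindent\textbf{The packing.}
Walk along the host from the marked vertex of one end wall to that of the other, choosing one retained vertex in each nonempty thick layer. Consecutive choices are at distance at most $2\gamma+1+w/2\le4\gamma$. Their images are therefore at most $4D\gamma$ apart, and the walk cannot jump over a slot.

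The walk passes from one side of $I_i$ to the other. So some contiguous part of it stays in $I_i$ and visits all $a_i$ slots of key $i$. This part avoids the walls of the host, so it lies in a single chamber. Assign $a_i$ to that chamber. Each of the $a_i$ slots contains a zone of this chamber, and no zone lies in two slots. Thus the numbers assigned to any chamber sum to at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The graph $G$ can be built in polynomial time. If there is a packing, then $G$ has a $(k,c)$-embedding by Lemma~\ref{lem:yes}. Otherwise, since $c^xk\le w^2/2$ and $c^{1+y}\le D$, Lemma~\ref{lem:no} shows that $G$ has no $(c^xk,c^{1+y})$-embedding.
\end{proof}

\end{document}
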